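\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\KK{\mathbb{K}}
\newcommand\qr{\mathfrak{r}}
\newcommand\qs{\mathfrak{s}}
\newcommand\eps{\varepsilon}
\newcommand\pair[2]{\langle #1,#2\rangle}
\renewcommand\vec[1]{\mathbf{#1}}

\title{Equalities of skew Schur $Q$-functions using the Bazin identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schur $Q$-function, ribbon, frayed ribbon, Bazin identity, Gallai coloring}
\subjclass[2010]{05E05}

\begin{document}

\begin{abstract}
Barekat and van Willigenburg conjectured a necessary and sufficient condition
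for two ribbons to have the same Schur $Q$-function. We use the Bazin identity
to construct a twisted composition of skew shapes, which turns every equality
of skew Schur functions into an equality of skew Schur $Q$-functions. As an
application we disprove their conjecture. More precisely, we show that it holds
for ribbons with $n$ cells if and only if $n$ is $1$, $8$, $9$, a prime, or
twice a prime. We also prove the conjecture of Gillespie and Salois that a
frayed ribbon is determined by its Schur $Q$-function up to antipodal
reflection.
\end{abstract}

\maketitle

\section{Introduction}

The Schur $Q$-functions play the role of Schur functions in the projective
representation theory of symmetric groups. Like Schur functions they have skew
versions, and different skew shapes can have the same function. This paper is
concerned with the question of when this happens.

We first recall what is known. Billera, Thomas, and van Willigenburg \cite{BTW}
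classified the equalities of ribbon Schur functions in terms of a composition
$\circ$ of ribbons. Reiner, Shaw, and van Willigenburg \cite{RSW} and McNamara
and van Willigenburg \cite{MW} extended this composition to other skew shapes.
For $Q$-functions, Salmasian \cite{Sal} determined when a skew shape has the
same function as a straight shape. Barekat and van Willigenburg \cite{BW}
introduced a second composition $\bullet$ and proposed the following
classification. Here $\qr_x$ is the $Q$-function of a ribbon $x$, the rotation
of $x$ by $180^\circ$ is $x^*$, and $V(x)$ is the orbit of $x$ under rotation
and transposition. The other terms are defined in Section~\ref{sec:def}.

\begin{conj}[{\cite[Conjecture~5.11]{BW}}]\label{conj:BW}
Two ribbons satisfy $\qr_x=\qr_{x'}$ if and only if
\begin{align*}
x&=a_1\bullet\cdots\bullet a_j\bullet(b_1\circ\cdots\circ b_k)
   \bullet c_1\bullet\cdots\bullet c_l,\\
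x'&=a'_1\bullet\cdots\bullet a'_j\bullet(b'_1\circ\cdots\circ b'_k)
   \bullet c'_1\bullet\cdots\bullet c'_l,
\end{align*}
where the ribbons $a_i$ and $a'_i$ have two cells, $b'_i\in\{b_i,b_i^*\}$, and
$c'_i\in V(c_i)$.
\end{conj}

They proved that this condition is sufficient. Our first result decides, for
every number of cells, whether it is necessary.

\begin{thm}\label{thm:main}
Let $n$ be a positive integer.
\begin{enumerate}
\item If $n=mL$ with $m\ge3$ and $L\ge4$, then there are ribbons $x$ and
  $x'\notin V(x)$ with $n$ cells such that $\qr_x=\qr_{x'}$ and $x$ is neither
  $u\circ d$ nor $u\bullet d$ for any smaller ribbons $u$ and $d$.
\item For all other $n$, two ribbons with $n$ cells satisfy $\qr_x=\qr_{x'}$ if
  and only if $x=u\bullet d$ and $x'=u'\bullet d'$ with $u'\in V(u)$ and
  $d'\in V(d)$, where factors with one cell are allowed.
\end{enumerate}
Thus Conjecture~\ref{conj:BW} holds for ribbons with $n$ cells if and only if
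$n$ is $1$, $8$, $9$, a prime, or twice a prime.
\end{thm}

If ribbons are denoted by their row lengths, a smallest counterexample is
\begin{equation}\label{eq:12}
\qr_{(3,2,1,5,1)}=\qr_{(3,1,1,1,2,3,1)}.
\end{equation}
These ribbons have $12$ cells, whereas \cite{BW} reports that the conjecture
was confirmed up to $13$ cells. We therefore also verify \eqref{eq:12} directly
in Example~\ref{ex:12}.

The counterexamples come from a third composition $D\diamond E$, which is
defined for arbitrary skew shapes $D$. Kim and Yoo \cite{KY}, following Lascoux
and Pragacz \cite{LP}, obtained determinant formulas for Schur functions by
applying the Bazin identity \cite{Bazin} to Jacobi--Trudi minors. We apply their
method to a pattern of rows that is invariant under a glide reflection. For
$Q$-functions the resulting determinant is again a Jacobi--Trudi determinant.
Writing $s_D$ and $\qs_D$ for the Schur function and the $Q$-function of $D$, we
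obtain the following theorem, whose terms are explained in
Section~\ref{sec:bazin}.

\begin{thm}\label{thm:twist}
For every block $E=(E_0,E_1)$ there is a ring homomorphism $\Phi_E$, defined on
the ring of symmetric functions, such that
\[
\qs_{D\diamond E}=\pm\,\qs_{E_0}^{\,m-r}\,\qs_{E_1}^{\,r}\,\Phi_E(s_D)
\]
for all skew shapes $D$ in an $r\times(m-r)$ rectangle. In particular, if $D$
and $D'$ lie in the same rectangle and $s_D=s_{D'}$, then
$\qs_{D\diamond E}=\qs_{D'\diamond E}$.
\end{thm}

The closest earlier result is the main theorem of \cite{MW}, which treats
translation-invariant patterns for Schur functions by means of Sylvester's
identity.

Part (2) of Theorem~\ref{thm:main} is proved using congruences modulo $4$. The
same congruences apply to frayed ribbons, the shifted shapes that have two cells
on the main diagonal and become ribbons when one of these is removed.

\begin{thm}\label{thm:frayed}
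If two frayed ribbons have the same skew Schur $Q$-function, then they are equal
or they are antipodal reflections of each other.
\end{thm}

This was conjectured by Gillespie and Salois \cite{GS}. They checked it up to
$11$ cells, and proved it for shapes with at most one turn and for shapes with
two turns having at most one cell between them.

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:bazin} contains
the proof of Theorem~\ref{thm:twist}. The counterexamples are constructed in
Section~\ref{sec:counter}. In Section~\ref{sec:cong} we derive the congruences,
which we use in Section~\ref{sec:good} to finish the proof of
Theorem~\ref{thm:main} and in Section~\ref{sec:frayed} to prove
Theorem~\ref{thm:frayed}. We leave open whether $\circ$, $\bullet$, and
$\diamond$ together account for all equalities of ribbon $Q$-functions.

\section{Definitions}\label{sec:def}

In this section we collect the facts on $Q$-functions that we need. They can be
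found in \cite[Chapter~III, \S8]{Mac} and \cite[Sections~2 and 3]{BW}.

A \emph{marked tableau} is a filling of a shifted skew shape with letters
$1'<1<2'<2<\cdots$ that increases weakly along rows and columns, with no primed
letter repeated in a row and no unprimed letter repeated in a column. The
letters $i'$ and $i$ have weight $\xi_i$. The \emph{skew Schur $Q$-function}
$Q_D$ is the generating function of the marked tableaux of shape $D$. Let
\[
q(z)=\sum_{k\ge0}q_kz^k=\prod_{i}\frac{1+\xi_iz}{1-\xi_iz},
\qquad \Gamma=\ZZ[q_1,q_2,\dots],
\]
and let $\KK$ be the field of fractions of $\Gamma$. We have $q(z)q(-z)=1$, that
is,
\begin{equation}\label{eq:square}
q_k^2=2\sum_{i=1}^k(-1)^{i-1}q_{k+i}q_{k-i}\qquad(k\ge1).
\end{equation}
The products $q_\mu=q_{\mu_1}q_{\mu_2}\cdots$ indexed by strict partitions $\mu$
form a $\ZZ$-basis of $\Gamma$. An ordinary skew shape $D=\lambda/\mu$ can be
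regarded as a shifted one, and then its $Q$-function is
\[
\qs_D=\det(q_{\lambda_i-\mu_j-i+j}).
\]
It does not change when $D$ is rotated or transposed.

A \emph{ribbon} is a connected skew shape without a $2\times2$ square. We number
its cells $1,\dots,n$ from southwest to northeast and identify it with the word
$x=x_1\cdots x_{n-1}$, where $x_k=0$ if cell $k+1$ is to the right of cell $k$
and $x_k=1$ if it is above cell $k$. We write $|x|=n$ and $\qr_x=\qs_x$. (In
\cite{BW} ribbons are read from the other end, which does not affect $\qr_x$.)
The rotation $x^*$ is the reversed word. If $\bar x$ is obtained by exchanging
$0$ and $1$, then the transpose is $x^t=\bar x^*$, so
$V(x)=\{x,x^*,\bar x,x^t\}$. We have
\begin{equation}\label{eq:product}
\qr_x\qr_y=\qr_{x0y}+\qr_{x1y}.
\end{equation}

\begin{defn}
For ribbons $u$ and $d$, define three ribbons with $|u||d|$ cells by
\begin{align*}
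u\circ d&=d\,u_1\,d\,u_2\,d\,u_3\,d\cdots,\\
u\bullet d&=d\,u_1\,d^t\,u_2\,d\,u_3\,d^t\cdots,\\
u\diamond d&=d\,\bar u_1\,\bar d\,u_2\,d\,\bar u_3\,\bar d\cdots.
\end{align*}
The first two are the compositions of \cite{BTW} and \cite{BW}, respectively.
\end{defn}

For a divisor $L$ of $n=|x|$, the ribbon $x$ has the form $u\bullet d$ with
$|d|=L$ if and only if
\begin{equation}\label{eq:bullet}
x_{jL-i}\ne x_{jL+i}\qquad(0<i<L,\ 0<jL<n).
\end{equation}

A set $A=\{k_1<\dots<k_l\}\subseteq\{1,\dots,n-1\}$ has the \emph{gaps}
$k_1,k_2-k_1,\dots,n-k_l$. Let $q_A$ be the product of the $q_g$ over these gaps
$g$. Expanding the determinant for $\qr_x$ gives
\begin{equation}\label{eq:R}
R_x:=(-1)^{x_1+\dots+x_{n-1}}\qr_x
=\sum_A(-1)^{|A|}q_A\prod_{k\in A}x_k
=\sum_{\lambda\vdash n}(-1)^{\ell(\lambda)-1}N_\lambda(x)\,q_\lambda.
\end{equation}
Here $N_\lambda(x)$ is the sum of $x_{a_1}x_{a_1+a_2}\cdots x_{a_1+\dots+a_{l-1}}$
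over the distinct rearrangements $(a_1,\dots,a_l)$ of $\lambda$. We list the
parts of a partition in any convenient order.

We also need a second expansion, an analogue of the $ce$-index of \cite{Sta}.
The series $\theta(z)=(q(z)-1)/(q(z)+1)$ is odd. Its coefficients
$\theta_1,\theta_3,\dots$ generate $\Gamma\otimes\mathbb Q$, a polynomial ring
with one generator in each odd degree, so they are algebraically independent.
Substituting $q(z)=1+2\sum_{j\ge1}\theta(z)^j$ in \eqref{eq:R}, we get
\begin{equation}\label{eq:theta}
R_x=2\sum_A\theta_A\prod_{k\in A}(1-2x_k)
   =2\sum_A\theta_A\prod_{k\in A}(-1)^{x_k}.
\end{equation}
Here $\theta_A$ is defined like $q_A$, so only the sets $A$ whose gaps are all
odd contribute. The elements of such a set are alternately odd and even.

\section{The Bazin identity and a twisted composition}\label{sec:bazin}

In this section we define $D\diamond E$ and prove Theorem~\ref{thm:twist}. For a
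sequence $\vec s$ of $N$ row vectors of length $N$, let $[\vec s]$ be their
determinant. Concatenation of sequences is denoted by $\sqcup$.

\begin{lem}[Bazin identity \cite{Bazin}; see {\cite[Section~3]{KY}}]\label{lem:bazin}
Let $\vec a$, $\vec b$, and $\vec c$ be sequences of $m$, $m$, and $N-m$ row
vectors of length $N$. If $\vec a^{ij}$ is obtained from $\vec a$ by replacing
$a_j$ with $b_i$, then
\[
[\vec a\sqcup\vec c]^{m-1}[\vec b\sqcup\vec c]
=\det\bigl([\vec a^{ij}\sqcup\vec c]\bigr)_{i,j}.
\]
\end{lem}

A \emph{slot} is a pair $s=(k,c)$ with \emph{position} $k\ge0$ and
$c\in\{0,1\}$. We view it as the linear functional on $\KK[[z]]$ that sends $v$
to the coefficient of $z^k$ in $q(z)^cv(z)$. If $k<N$, we also view it as the
row vector $(s(1),s(z),\dots,s(z^{N-1}))$.

\begin{defn}
A \emph{code of length $m$} is a set of $m$ slots with positions less than $m$,
at most $k$ of which have positions less than $k$, for every $k$.
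\end{defn}

For partitions $\lambda$ and $\mu$ in an $r\times(m-r)$ rectangle, put
\begin{gather*}
A=\{\lambda_i+r-i:1\le i\le r\},\qquad B=\{\mu_i+r-i:1\le i\le r\},\\
S=\{(a,1):a\in A\}\cup\{(b,0):0\le b<m,\ b\notin B\}.
\end{gather*}
We have $\mu\subseteq\lambda$ if and only if $|A\cap[0,k)|\le|B\cap[0,k)|$ for
all $k$, that is, if and only if $S$ is a code. So codes of length $m$
correspond bijectively to skew shapes placed in such a rectangle, with
$0\le r\le m$. The slots $(b,0)$ are unit vectors, and hence
\begin{equation}\label{eq:code}
[S]=\pm\det(q_{a-b})_{a\in A,\,b\in B}=\pm\qs_{\lambda/\mu}.
\end{equation}

\begin{defn}
A \emph{block} of length $L$ is a pair $E=(E_0,E_1)$ of skew shapes whose codes
$C\cup\{e_0\}$ and $C\cup\{e_1\}$ have length $L$ and differ in exactly one
slot. Let $\tau(k,c)=(k+L,1-c)$. If the code $S$ of a skew shape $D$ has length
$m$, then $D\diamond E$ is the skew shape with code
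\begin{equation}\label{eq:diamond}
\bigcup_{i=0}^{m-1}\tau^iC\ \cup\ \{\tau^ie_c:(i,c)\in S\}.
\end{equation}
\end{defn}

The set \eqref{eq:diamond} is indeed a code of length $mL$. For $0\le k\le L$,
the number of its slots with positions less than $iL+k$ is
$i(L-1)+\sigma+\gamma+\nu$. Here $\sigma$ counts the slots of $S$ with positions
less than $i$, $\gamma$ counts those of $C$ with positions less than $k$, and
$\nu$ counts the $(i,c)\in S$ for which $e_c$ has position less than $k$. If
$\nu\le1$, then $\sigma\le i$ and $\gamma+\nu\le k$. If $\nu=2$, then
$\sigma\le i-1$ and $\gamma+\nu\le k+1$.

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Define an operator $T$ on $\KK[[z]]$ by $Tv=z^Lq(-z)v(-z)$. Since
$q(z)q(-z)=1$, every slot $s$ with position $k$ satisfies
\begin{equation}\label{eq:T}
(\tau s)(Tv)=(-1)^ks(v).
\end{equation}
Moreover, all slots with positions less than $L$ vanish on $Tv$.

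The matrix of the slots in $\tau^i(C\cup\{e_0\})$, $i\ge0$, evaluated at
$1,z,z^2,\dots$ is block lower triangular with $L\times L$ diagonal blocks. The
first of these has determinant $\pm\qs_{E_0}\ne0$. So do the others, by
\eqref{eq:T}, because $Tz^j$ is $\pm z^{j+L}$ plus higher terms. Hence for each
$j\ge0$ there is a unique series $v_j$ that is annihilated by all $\tau^iC$ and
satisfies $(\tau^ie_0)(v_j)=\delta_{ij}$. Let $k_0$ and $k_1$ be the positions
of $e_0$ and $e_1$. Uniqueness and \eqref{eq:T} give
$Tv_j=(-1)^{k_0+jL}v_{j+1}$. Therefore the values
$U_{i,j}=(\tau^ie_1)(v_j)$ satisfy
\[
U_{0,j+1}=0,\qquad U_{i+1,j+1}=(-1)^{k_0+k_1+(i-j)L}U_{i,j}.
\]
Put $\varphi_k=(-1)^{\binom k2L}U_{k,0}$ for $k\ge0$ and $\varphi_k=0$ for
$k<0$. Using $j(i-j)=\binom i2-\binom j2-\binom{i-j}2$, we obtain
\begin{equation}\label{eq:toeplitz}
U_{i,j}=(-1)^{\binom i2L}\,(-1)^{j(k_0+k_1)+\binom j2L}\,\varphi_{i-j}.
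\end{equation}
Cramer's rule in the first diagonal block gives
$\varphi_0=\pm\qs_{E_1}/\qs_{E_0}$. Define $\Phi_E$, with values in $\KK$, by
sending the complete symmetric function $h_k$ to $\varphi_k/\varphi_0$.

Now apply Lemma~\ref{lem:bazin} with $N=mL$, where
$\vec a=(\tau^je_0)_{0\le j<m}$, the sequence $\vec b$ lists the slots
$\tau^ie_c$ for $(i,c)\in S$, and $\vec c$ lists $\bigcup_{i<m}\tau^iC$. We have
$[\vec a\sqcup\vec c]=\pm\qs_{E_0}^m$ and
$[\vec b\sqcup\vec c]=\pm\qs_{D\diamond E}$. By Cramer's rule,
$[\vec a^{ij}\sqcup\vec c]=[\vec a\sqcup\vec c]\,b_i(v_j)$. In the matrix
$(b_i(v_j))$ the slots $\tau^ie_0$, $i\notin B$, give unit rows. Thus, by
\eqref{eq:toeplitz} and the Jacobi--Trudi formula,
\[
\qs_{D\diamond E}=\pm\qs_{E_0}^m\det(U_{a,b})_{a\in A,\,b\in B}
=\pm\qs_{E_0}^m\det(\varphi_{a-b})_{a\in A,\,b\in B}
=\pm\qs_{E_0}^m\varphi_0^r\,\Phi_E(s_D).
\]
This is the stated formula. The last assertion follows because $Q$-functions
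have nonnegative coefficients.
\end{proof}

\begin{cor}\label{cor:ribbon}
If $u$, $u'$, and $d$ are ribbons and $s_u=s_{u'}$, then
$\qr_{u\diamond d}=\qr_{u'\diamond d}$.
\end{cor}

\begin{proof}
A ribbon $u$ with $m$ cells has the code
$\{(k,u_k):0<k<m\}\cup\{(m,0),(m,1)\}$. Appending one slot at each of some
further positions only adds empty rows and columns. Take $L=|d|$,
$C=\{(k,d_k):0<k<L\}$, and $e_c=(0,c)$. Then \eqref{eq:diamond} is a code of
$u\diamond d$. The ribbons $u$ and $u'$ have the same size and the same number
of rows, namely the largest length of a partition in the $h$-expansion of
$s_u$. So Theorem~\ref{thm:twist} applies.
\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section we apply Corollary~\ref{cor:ribbon} to the equality
$s_u=s_{u^*}$.

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
Let $u=10^{m-2}$, $d=0^{L-2}1$, $x=u\diamond d$, and $x'=u^*\diamond d$. Then
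$\qr_x=\qr_{x'}$. The lengths of the maximal runs of equal letters in $x$ and
$x'$ are
\[
(L-2,1,1,L-2,\underbrace{L,\dots,L}_{m-2},1)\quad\text{and}\quad
(L-2,\underbrace{L,\dots,L}_{m-2},1,1,L-2,1).
\]
The second sequence is neither the first nor its reverse, so $x'\notin V(x)$.

Suppose that $x=y\circ w$ or $x=y\bullet w$ with $1<K=|w|<n$. The word $x$
begins with $0^{L-2}1011$, and $x_{k-1}\ne x_k\ne x_{k+1}$ holds only for
$k=L-1$ and $k=L$. If $K>L$, then $w$ contains $010$. The next copy of $w$ or
$w^t$ then contains $010$ or $101$, which is impossible. Hence $K\le L$.

Let $x=y\circ w$. Since $x_1\ne x_{L+1}$, we have $K<L$, and so $w=0^{K-1}$.
Then $x$ has no two consecutive ones, a contradiction.

Let $x=y\bullet w$. The condition $x_{K-1}\ne x_{K+1}$ in \eqref{eq:bullet}
forces $K=L-2$. If $K>2$, then $x_{K-2}=x_{K+2}=0$. If $K=2$, then $x_3=x_5=1$.
Both contradict \eqref{eq:bullet}.
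\end{proof}

In any factorization of this $x$ as in Conjecture~\ref{conj:BW}, all factors but
one are single cells. The same is true for the other elements of $V(x)$. So even
repeated use of the conjectured relation does not lead out of $V(x)$.

\begin{exam}\label{ex:12}
For $m=3$ and $L=4$ we get $x=00101100001$ and $x'=00111101001$, the ribbons in
\eqref{eq:12}. In terms of row lengths, \eqref{eq:product} gives
\begin{align*}
\qr_{(3,2,1,2)}\,\qr_{(3,1)}&=\qr_{(3,2,1,2,3,1)}+\qr_{(3,2,1,5,1)},\\
\qr_{(3,1)}\,\qr_{(1,1,2,3,1)}&=\qr_{(3,2,1,2,3,1)}+\qr_{(3,1,1,1,2,3,1)}.
\end{align*}
The ribbons $(3,2,1,2)$ and $(1,1,2,3,1)$ have the complementary words $0010110$
and $1101001$. So the left sides agree, and \eqref{eq:12} follows.
\end{exam}

\section{Congruences and Gallai colorings}\label{sec:cong}

In this section we find necessary conditions for $\qr_x=\qr_{x'}$ that are valid
for all $n$. For Schur functions every $N_\lambda(x)$ is an invariant, and this
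is the starting point of \cite{BTW}. Because of \eqref{eq:square} this fails for
$Q$-functions, but some congruences survive.

A \emph{contraction} of a strict partition $\mu$ is a partition obtained from
$\mu$ either by replacing two parts of equal parity with two copies of their
mean, or by replacing an even part with its two halves.

\begin{lem}\label{lem:straight}
Let $f=\sum_\lambda c_\lambda q_\lambda$, where $\lambda$ runs over all
partitions of $n$ and $c_\lambda\in\ZZ$. When $f$ is expanded in the basis
indexed by strict partitions, the coefficient of $q_\mu$ is congruent modulo $4$
to $c_\mu+2\sum_\lambda c_\lambda$, the sum being over the contractions of
$\mu$.
\end{lem}

\begin{proof}
If $\lambda$ has a repeated part $k$, write $q_\lambda=q_k^2q_\nu$ and apply
\eqref{eq:square}. This shows that $q_\lambda\in2\Gamma$ for every $\lambda$
that is not strict. Consequently, modulo $4$, only those terms
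$2q_{k+i}q_{k-i}q_\nu$ remain whose positive parts form a strict partition
$\mu$. These $\mu$ are distinct. They are exactly the strict partitions having
$\lambda$ as a contraction, since a contraction has only one repeated value.
\end{proof}

Until the end of Section~\ref{sec:good}, let $x$ and $x'$ be ribbons with $n$
cells such that $\qr_x=\qr_{x'}$. Put
$\Delta_\lambda=N_\lambda(x')-N_\lambda(x)\in\ZZ$, and define the following
elements of $\FF_2$:
\[
\alpha_k=x_k+x_{n-k},\quad \eps_k=x_k+x'_k,\quad
\eta_k=\eps_k(1+\alpha_k),\quad
\pair jk=\eps_j\alpha_k+\eps_k\alpha_j.
\]
Equations between letters are understood in $\FF_2$. Observe that $x'\in V(x)$ if
and only if $\eps$ is one of $0$, $1$, $\alpha$, $1+\alpha$, that is, if and
only if $\eps_k$ depends only on $\alpha_k$.

Since $R_x=\pm R_{x'}$, Lemma~\ref{lem:straight} shows that $\Delta_\mu$ is even
for all strict $\mu$. Taking $\mu=(k,n-k)$ gives
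\[
\eps_k=\eps_{n-k}.
\]
So $\chi_k=(\alpha_k,\eps_k)$ is a function on the nonzero elements of
$\ZZ/n\ZZ$ with $\chi_{-k}=\chi_k$. It also follows that passing from $x$ to
$x'$ changes each of
\begin{equation}\label{eq:change}
x_jx_{n-k}+x_kx_{n-j}\qquad\text{and}\qquad x_jx_k+x_{n-j}x_{n-k}
\end{equation}
by $\pair jk$, and changes $x_kx_{n-k}$ by $\eta_k$.

We will use a theorem of Gallai \cite{Gal}, see also \cite{GySi}. Suppose that
the edges of a finite complete graph with at least two vertices are colored so
that no triangle has three distinct colors. Then the vertices can be split into
at least two nonempty parts so that at most two colors occur on the edges
between different parts.

\begin{lem}\label{lem:gallai}
If $a+b+c=n$ with $a,b,c>0$, then $\chi_a$, $\chi_b$, $\chi_c$ are not all
distinct, and
\begin{equation}\label{eq:triangle}
\pair ab+\pair bc+\pair ca=0.
\end{equation}
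Moreover, if $\chi$ takes at least three values on the nonzero elements of a
subgroup $G$ of $\ZZ/n\ZZ$, then there is a subgroup $0\ne H\subsetneq G$ such
that $\chi$ is constant on each coset of $H$ in $G$ other than $H$.
\end{lem}

\begin{proof}
The left side of \eqref{eq:triangle} is the determinant of the vectors
$\chi_a+\chi_c$ and $\chi_b+\chi_c$ in $\FF_2^2$. It is nonzero exactly when the
three values are distinct. So we may assume that $(a,b,c)$ is strict. Then
$N_{(a,b,c)}(x)$ is the sum of three expressions of the first type in
\eqref{eq:change}, and \eqref{eq:triangle} says that $\Delta_{(a,b,c)}$ is even.

Color the edge $ij$ of the complete graph on $G$ with $\chi_{i-j}$. No triangle
has three distinct colors. By Gallai's theorem, some color that occurs is
confined to the parts of a nontrivial partition of $G$. So the elements of this
color generate a subgroup $0\ne H\subsetneq G$. If $a$ has this color and
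$b\in G\setminus H$, then neither $b$ nor $a+b$ has it, and hence
$\chi_{a+b}=\chi_b$.
\end{proof}

If $n$ is even, we replace $x'$ by its complement if necessary and assume from
now on that $\eps_{n/2}=0$. Then $\sum_k\eps_k=0$ for either parity of $n$, so
$R_x=R_{x'}$. By Lemma~\ref{lem:straight}, for every strict $\mu$ we have
\begin{equation}\label{eq:mod4}
\tfrac12\Delta_\mu\equiv\sum_\lambda\Delta_\lambda\pmod2,
\end{equation}
where $\lambda$ runs over the contractions of $\mu$.

\begin{lem}\label{lem:mod4}
Put $\delta_k=\pair k{2k}+\eta_k$ for $0<2k<n$. The following hold, where terms
with nonintegral indices are omitted.
\begin{enumerate}
\item If $a+b=n$ and $a\ne b$, then $\eta_a=\delta_{a/2}+\delta_{b/2}$.
\item Suppose that $\alpha=0$. If $a+b+c=n$, $a\ne b$, $\eps_a=\eps_b=0$, and
  $\eps_c=1$, then
  \[
  x_a+x_b=\eps_{(n-a)/2}+\eps_{(n-b)/2}+\eps_{(n-c)/2}.
  \]
\end{enumerate}
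\end{lem}

\begin{proof}
Modulo $2$ we have $N_{(k,k,n-2k)}(x)=x_kx_{2k}+x_{n-k}x_{n-2k}+x_kx_{n-k}$,
also when $n=3k$. Hence $\Delta_{(k,k,n-2k)}\equiv\delta_k$. Since
$\Delta_{(n/2,n/2)}=0$ for even $n$, the first assertion is \eqref{eq:mod4} for
$\mu=(a,b)$.

For the second, take $\mu=(a,b,c)$, which is strict. Both words are palindromes,
so $N_\mu(x)=2(x_ax_b+x_ax_c+x_bx_c)$ and $\frac12\Delta_\mu\equiv x_a+x_b$. A
contraction with four parts has a part of odd multiplicity, so none of its
rearrangements is a palindrome. Reversal therefore pairs them off, and
$N_\lambda(x)$ and $N_\lambda(x')$ are even. The contractions with three parts
give the right side, because $\delta_k=\eps_k$ when $\alpha=0$.
\end{proof}

Lemma~\ref{lem:gallai} gives no information when $\alpha$ is constant. The next
two lemmas deal with ribbons that have such a symmetry.

\begin{lem}\label{lem:odd}
Suppose that $n$ is odd, $\alpha$ is constant, $\eps_1=0$, and $x\ne x'$. Then
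$x=u\bullet d$ and $x'=u'\bullet d$ for some ribbons $u,u',d$ with $1<|d|<n$.
\end{lem}

\begin{proof}
Replacing each letter $x_k$ by $x_k+k$ multiplies each term of \eqref{eq:theta}
by a sign that depends only on $|A|$. Applied to both words, this operation
preserves the equality $R_x=R_{x'}$, the function $\eps$, and the condition
\eqref{eq:bullet}, and it adds $1$ to $\alpha$. So we may assume $\alpha=0$.

Let $F=\{k:\eps_k=1\}$ and $y_k=x_k+k$, so that $y_{n-k}=y_k+1$.
Lemma~\ref{lem:mod4} (1) gives $\eps_{2k}=\eps_k$ for $2k<n$. Suppose that
$a+b+c=n$ with $c\in F$ and $a,b\notin F$. Then $a\ne b$, since otherwise
$\eps_c=\eps_{2a}=\eps_a$. For odd $s$ we have
$\eps_{(n-s)/2}=\eps_{n-s}=\eps_s$, so Lemma~\ref{lem:mod4} (2) gives
$x_a+x_b=c$, that is, $y_a+y_b=1$. We apply this to the triples $(b,n-b-c,c)$
and $(b,c-b,n-c)$. For $c\in F$ we obtain
\begin{align}
y_{b+c}&=y_b&&\text{if $b+c<n$ and $b,\,b+c\notin F$},\label{eq:shift}\\
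y_{c-b}&=y_b+1&&\text{if $b<c$ and $b,\,c-b\notin F$}.\label{eq:reflect}
\end{align}

Let $L=\min F>1$. Let $c$ be the least element of $F$ not divisible by $L$, or
$c=n$ if there is none. By \eqref{eq:shift} and \eqref{eq:reflect} for $L$,
there is a function $g$ on the nonzero residues modulo $L$ such that
$g(-b)=g(b)+1$, and $y_b=g(b)$ for all $b<c$ not divisible by $L$. If $c<n$,
then \eqref{eq:reflect} for $c$ gives $g(b-c)=g(b)$ whenever
$b\not\equiv0,c\pmod L$. Hence $g(c)=g(2c)=\dots=g(-c)$, a contradiction.

So $L$ divides every element of $F$, and it divides $n$ because $n-L\in F$. Now
$g(-i)\ne g(i)$ gives \eqref{eq:bullet}, since $jL-i$ and $jL+i$ have the same
parity. As $x$ and $x'$ differ only at multiples of $L$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:square}
Suppose that $n$ is even and $\alpha_k=1$ for all $k\ne n/2$. Then
$x=u\bullet d$ and $x'=u\bullet d'$, where $|u|=2$ and $\qr_d=\qr_{d'}$.
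\end{lem}

\begin{proof}
The factorizations exist by \eqref{eq:bullet}. The ribbons $d0d^t$ and $d1d^t$
are transposes of each other, so \eqref{eq:product} gives $2\qr_x=\qr_d^2$.
Likewise $2\qr_{x'}=\qr_{d'}^2$, and $\qr_d=\qr_{d'}$ follows by positivity.
\end{proof}

\section{The sizes in which the conjecture holds}\label{sec:good}

In this section we prove the second part of Theorem~\ref{thm:main}. Call the
pair $(x,x')$ \emph{elementary} if it has the form stated there. Every element
of $V(u\bullet d)$ equals $u'\bullet d'$ for some $u'\in V(u)$ and $d'\in V(d)$.
Hence, to show that a pair is elementary, we may replace $x'$ by any element of
$V(x')$.

\begin{lem}\label{lem:prime}
If $n$ is an odd prime, then $x'\in V(x)$. If $n=9$, then $(x,x')$ is
elementary.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:gallai}, $\chi$ takes at most two values. For $n=9$ this uses
$\chi_{-k}=\chi_k$, which identifies the values on the two nontrivial cosets of
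$\{0,3,6\}$ and gives $\chi_3=\chi_6$. If $\alpha$ is not constant, then
$\eps_k$ depends only on $\alpha_k$, and $x'\in V(x)$. If $\alpha$ is constant,
we may assume $\eps_1=0$ and $x\ne x'$, and Lemma~\ref{lem:odd} applies. Its
conclusion is impossible for prime $n$. For $n=9$ it gives $|d|=3$, and
$u'=\bar u$ because $\eps_3=\eps_6$.
\end{proof}

For even $n$, our normalization and Lemma~\ref{lem:mod4} (1) give
\begin{equation}\label{eq:even}
\chi_{n/2}=(0,0),\qquad \chi_a\ne(0,1)\quad\text{for all odd $a$}.
\end{equation}

\begin{lem}\label{lem:eight}
If $n=2$ or $n=4$, then $x'\in V(x)$. If $n=8$, then $(x,x')$ is elementary.
\end{lem}

\begin{proof}
For $n\le4$, \eqref{eq:even} shows that $\eps$ is $0$ or $\alpha$. Let $n=8$. By
\eqref{eq:even} and Lemma~\ref{lem:gallai} for $(1,3,4)$, both $\chi_1$ and
$\chi_3$ lie in $\{(0,0),(1,e)\}$ for some $e$. Replacing $x'$ by its rotation
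adds $\alpha$ to $\eps$, so we may assume $\eps_1=\eps_3=0$. If $x\ne x'$, then
$\eps_2=1$, and Lemma~\ref{lem:gallai} for $(1,2,5)$ gives $\alpha_1=\alpha_3$.
By Lemma~\ref{lem:mod4} (1),
\[
\eta_2=\delta_1+\delta_3=\alpha_1+\alpha_3=0,
\]
so $\alpha_2=1$. If $\alpha_1=0$, then $\eps=\alpha$. If $\alpha_1=1$, we apply
Lemma~\ref{lem:square} and the case $n=4$.
\end{proof}

\begin{lem}\label{lem:period}
Let $n=2p$, where $p$ is an odd prime. Suppose that $\chi_a=(0,0)$ for all odd
$a$ and that $x'\notin V(x)$. Then $g_i=x_{2i-1}+x_{2i+1}$ has the same value
for all $1\le i\le p-1$.
\end{lem}

\begin{proof}
We claim that there is an even $c$ with $0<c<n$ such that, for $e=c$ and for
$e=n-c$,
\begin{equation}\label{eq:claim}
\text{$x_a+x_{a+e}$ has the same value for all odd $a<n-e$.}
\end{equation}
Since $x'\notin V(x)$, there are two cases.

\textbf{Case 1:} The only nonzero value of $\chi$ is $(0,1)$. Then $\alpha=0$.
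Choose $c$ with $\eps_c=1$ and put $b=n-e-a$, so that $x_b=x_{a+e}$. If
$a\ne b$, Lemma~\ref{lem:mod4} (2) gives $x_a+x_{a+e}=\eps_{(n-e)/2}$. If $a=b$,
both sides of this equation vanish. This proves \eqref{eq:claim}.

\textbf{Case 2:} $\chi$ takes two distinct nonzero values. By
Lemma~\ref{lem:gallai}, these are its only values on the even numbers. Choose an
even $c$ with $\chi_c\ne\chi_2$. Then $\pair e2=1$. We must show that
\begin{equation}\label{eq:second}
x_a+x_{a+2}+x_{a+e}+x_{a+e+2}=0
\end{equation}
whenever $a$ and $b=n-a-e-2$ are odd and positive. Recall that
$x'_k=x_k=x_{n-k}$ for odd $k$. This gives \eqref{eq:second} if $a=b$. Otherwise
$\mu=(a,b,e,2)$ is strict. We compute $\Delta_\mu$ modulo $2$ using
\eqref{eq:change}, grouping the rearrangements of $\mu$ by the places of the two
even parts.
\begin{itemize}
\item If they are in the two middle places, all partial sums are odd and the
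  contribution is $0$.
\item If they alternate with the odd parts, exactly one partial sum is even.
  The contributions of a rearrangement and of its reverse cancel.
\item If they are in the two outer places, the contribution is
  $(x_{a+2}+x_{a+e})\pair e2$.
\item If they are the first two or the last two parts, the contribution is
  $(x_a+x_b)(\pair e{e+2}+\pair 2{e+2})$. By \eqref{eq:triangle} this equals
  $(x_a+x_{a+e+2})\pair e2$.
\end{itemize}
Since $\Delta_\mu$ is even, \eqref{eq:second} follows, and the claim is proved.

We finish as in the theorem of Fine and Wilf \cite{FW}. By \eqref{eq:claim}, the
sequence $g_1,\dots,g_{p-1}$ has the periods $c/2$ and $p-c/2$. So $g_i=g_j$
whenever $j\equiv i+c/2\pmod p$. The multiples $kc/2$ with $1\le k\le p-1$ run
through all nonzero residues modulo $p$, and hence the sequence is constant.
\end{proof}

\begin{lem}\label{lem:twice}
If $n=2p$, where $p$ is an odd prime, then $(x,x')$ is elementary.
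\end{lem}

\begin{proof}
Assume $x'\notin V(x)$. By Lemma~\ref{lem:gallai}, $\chi$ takes at most two
values on the even numbers. We first reduce to the situation of
Lemma~\ref{lem:period}. If $\chi$ takes only two values in all, they must be
$(0,0)$ and $(0,1)$, and $\chi$ vanishes on the odd numbers by \eqref{eq:even}.
Otherwise Lemma~\ref{lem:gallai} gives a subgroup $H$ of $\ZZ/n\ZZ$. If $H$
consists of the even numbers, then $\chi_a=\chi_p=(0,0)$ for all odd $a$. If
$H=\{0,p\}$, then each value $\chi_k$ with $k\ne p$ is taken at an even and at
an odd number. By \eqref{eq:even} these values are $(1,0)$ and $(1,1)$, and the
pair is elementary by Lemmas~\ref{lem:square} and \ref{lem:prime}.

So we may apply Lemma~\ref{lem:period}. Let $g\in\{0,1\}$ be the common value of
the $g_i$. Put $u=x_2x_4\cdots x_{n-2}$, define $u'$ similarly, and let
\[
t_r=\sum_{s=0}^{r-1}(-1)^{x_{2s+1}}\theta_{2s+1}\theta_{2r-2s-1}
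\qquad(1\le r\le p).
\]
If $g=1$ and $r$ is even, then $t_r=0$. The other $t_r$ are algebraically
independent, because $t_1=\pm\theta_1^2$ and for $r>1$ such a $t_r$ is
$\pm2\theta_1\theta_{2r-1}$ plus a polynomial in earlier variables. Summing
\eqref{eq:theta} over the odd elements first, we get
\[
R_x=2\sum_{A\subseteq\{1,\dots,p-1\}}t_A\prod_{i\in A}(-1)^{u_i+gi},
\]
and the same formula holds for $x'$ and $u'$. Compare the terms in which all
gaps of $A$ are odd. In these terms $\prod_{i\in A}(-1)^{gi}$ depends only on
$|A|$. Hence $R_u=R_{u'}$ by \eqref{eq:theta}, and $u'\in V(u)$ by
Lemma~\ref{lem:prime}.

If $g=1$, then $x=u\bullet d$ and $x'=u'\bullet d$ for the word $d=x_1$, and we
are done. If $g=0$, the coefficient of $t_it_{p-i}$ shows that
$(-1)^{u_i}+(-1)^{u_{p-i}}$ is the same for $u$ and $u'$. So $\chi$ never takes
the value $(0,1)$. Together with $u'\in V(u)$, this shows that $\eps$ is $0$ or
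$\alpha$ on the even numbers, and hence everywhere. This contradicts
$x'\notin V(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
The integers not of the form $mL$ with $m\ge3$ and $L\ge4$ are $1$, $8$, $9$,
the primes, and the doubles of primes. For these $n$ every pair with
$\qr_x=\qr_{x'}$ is elementary, by Lemmas~\ref{lem:prime}, \ref{lem:eight}, and
\ref{lem:twice}. Conversely, an elementary pair satisfies the condition of
Conjecture~\ref{conj:BW} with $c_1=u$ and $c_2=d$ and no other nontrivial
factors, and this condition is sufficient by \cite{BW}.
\end{proof}

\section{Frayed ribbons}\label{sec:frayed}

In this section we prove Theorem~\ref{thm:frayed}. A frayed ribbon $D$ with
$n\ge3$ cells consists of two cells $(i,i)$ and $(i+1,i+1)$ on the main diagonal
and a ribbon $w$ with $n-2$ cells whose first cell is $(i,i+1)$. Its
\emph{antipodal reflection} is its mirror image in a line from southwest to
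northeast. This is the frayed ribbon given by $\bar w$.

\begin{lem}\label{lem:frayed}
With this notation, $Q_D=q_1\qr_{0w}-2\qr_{00w}$.
\end{lem}

\begin{proof}
Fix a marked tableau of shape $w$ whose first cell contains $j$ or $(j+1)'$, and
let $P=2(\xi_1+\dots+\xi_j)$. A new cell to the left of the first cell may
contain exactly the letters $\le j$, and a new cell below it exactly the letters
$>j$. So the extensions of the tableau to the shapes $D$, $0w$, and $00w$ have
the generating functions $P(q_1-P)$, $P$, and $q_2(\xi_1,\dots,\xi_j)=P^2/2$,
respectively. The lemma follows by summing over all tableaux of shape $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frayed}]
For $n\le4$ there is only one frayed ribbon of each size up to reflection, so
let $n\ge5$. Put $x=0w$ and $m=|x|=n-1$. By Lemma~\ref{lem:frayed} and
\eqref{eq:R},
\[
Q_D=\sum_{\lambda\vdash n}c_\lambda q_\lambda,\qquad
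c_\lambda=\pm N_{\lambda\setminus1}(x)\pm2N_\lambda(0x).
\]
Here $\lambda\setminus1$ is obtained by deleting one part equal to $1$, and the
first term is absent if there is no such part. The only contraction of a strict
partition $(a,b)$ with $a,b\ge2$ that has a part $1$ comes from halving a part
$2$. Hence Lemma~\ref{lem:straight} gives the following coefficients of $Q_D$ in
the strict basis, whenever the partition in the first column is strict:
\[
\begin{array}{lll}
(k,m-k,1),&2\le k\le m-2:&x_k+x_{m-k}\pmod 2,\\
(k+1,m-k),&2\le k\le m-3:&2(x_k+x_{m-1-k})\pmod 4,\\
(m-1,2):&&2(x_{m-2}+x_{m-1})\pmod 4.
\end{array}
\]
In the last line, $2x_{m-1}$ comes from the contraction $(m-1,1,1)$.

Let $D'$ be a frayed ribbon with $Q_{D'}=Q_D$, let $x'=0w'$ be its word, and put
$\eps_k=x_k+x'_k\in\FF_2$. The three lines give $\eps_k=\eps_{m-k}$,
$\eps_k=\eps_{m-1-k}$, and $\eps_{m-2}=\eps_{m-1}$ in the stated ranges. (If the
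partition is not strict, the two indices coincide.) The first two relations
yield $\eps_k=\eps_{k+1}$ for $2\le k\le m-3$. Therefore
$\eps_2=\dots=\eps_{m-1}$, which means that $w'=w$ or $w'=\bar w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW}
F.~Barekat and S.~van Willigenburg.
\newblock Composition of transpositions and equality of ribbon Schur
  $Q$-functions.
\newblock {\em Electron. J. Combin.}, 16(1):R110, 2009.

\bibitem{Bazin}
M.~Bazin.
\newblock Sur une question relative aux d\'eterminants.
\newblock {\em J. Math. Pures Appl.}, 16:145--160, 1851.

\bibitem{BTW}
L.~J. Billera, H.~Thomas, and S.~van Willigenburg.
\newblock Decomposable compositions, symmetric quasisymmetric functions and
  equality of ribbon Schur functions.
\newblock {\em Adv. Math.}, 204(1):204--240, 2006.

\bibitem{FW}
N.~J. Fine and H.~S. Wilf.
\newblock Uniqueness theorems for periodic functions.
\newblock {\em Proc. Amer. Math. Soc.}, 16:109--114, 1965.

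\bibitem{Gal}
T.~Gallai.
\newblock Transitiv orientierbare Graphen.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 18:25--66, 1967.

\bibitem{GS}
M.~Gillespie and K.~Salois.
\newblock Inequality of a class of near-ribbon skew Schur $Q$ functions.
\newblock arXiv:2107.14212.

\bibitem{GySi}
A.~Gy\'arf\'as and G.~Simonyi.
\newblock Edge colorings of complete graphs without tricolored triangles.
\newblock {\em J. Graph Theory}, 46(3):211--216, 2004.

\bibitem{KY}
J.~S. Kim and M.~Yoo.
\newblock Generalized Schur function determinants using the Bazin identity.
\newblock arXiv preprint, 2020.

\bibitem{LP}
A.~Lascoux and P.~Pragacz.
\newblock Ribbon Schur functions.
\newblock {\em European J. Combin.}, 9(6):561--574, 1988.

\bibitem{Mac}
I.~G. Macdonald.
\newblock {\em Symmetric functions and Hall polynomials}.
\newblock Oxford University Press, second edition, 1995.

\bibitem{MW}
P.~R.~W. McNamara and S.~van Willigenburg.
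\newblock Towards a combinatorial classification of skew Schur functions.
\newblock {\em Trans. Amer. Math. Soc.}, 361(8):4437--4470, 2009.

\bibitem{RSW}
V.~Reiner, K.~M. Shaw, and S.~van Willigenburg.
\newblock Coincidences among skew Schur functions.
\newblock {\em Adv. Math.}, 216(1):118--152, 2007.

\bibitem{Sal}
H.~Salmasian.
\newblock Equality of Schur's $Q$-functions and their skew analogues.
\newblock {\em Ann. Comb.}, 12(3):325--346, 2008.

\bibitem{Sta}
R.~P. Stanley.
\newblock Flag $f$-vectors and the $cd$-index.
\newblock {\em Math. Z.}, 216:483--499, 1994.

\end{thebibliography}
\end{document}
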